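\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Moment Maps, Approximate Linear Precision, and Edges]{Moment Maps, Approximate Linear Precision, and the Edges of a Lattice Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clarke and Cox determined when the quotient moment map of a toric variety is a weighted Fubini-Study moment map. We estimate the least distance between these maps, and more generally the best linear precision of a toric patch on any lattice polytope. We prove upper and lower bounds that are exponential in an invariant of the edges, with exponents that differ by an absolute factor. The two extreme values of the invariant detect singular polytopes and B\'ezier simploids.
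\end{abstract}


\maketitle

\section{Introduction}

The starting point of this paper is a theorem of Clarke and Cox \cite{CC} about a full-dimensional lattice polytope $P\subseteq\R^d$. Let $P$ have facets $F_1,\dots,F_r$, primitive inward normals $n_i$, lattice distances $h_i(p)=\langle p,n_i\rangle+a_i$, and lattice points $\A=P\cap\Z^d$. For positive weights $w=(w_m)_{m\in\A}$, Krasauskas \cite{Kr} introduced the functions
\[
\beta_m(p)=\prod_i h_i(p)^{h_i(m)},\qquad \beta_w=\sum_{m\in\A}w_m\beta_m,\qquad K_w=\frac1{\beta_w}\sum_{m\in\A}w_m\beta_m\,m,
\]
where $0^0=1$. One says that $P$ has \emph{strict linear precision} for $w$ if $K_w:P\to P$ is the identity. By \cite[Thm.\ 7.2]{CC}, this happens if and only if $\sum_i n_i=0$ and $\beta_w$ is constant. When the toric variety $X_P$ is smooth, it is also equivalent to equality of the quotient moment map $\mu_{\rm quot}$ and the weighted Fubini-Study moment map $\mu_{{\rm FS},w}$.

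Most polytopes fail this test, and our aim is to say by how much. We define the \emph{defect} by
\[
\delta(P,w)=\max_{p\in P}\,\max_i\,|\langle K_w(p)-p,n_i\rangle|,\qquad \delta(P)=\inf_w\delta(P,w),
\]
where the infimum is over all positive weights.

\begin{example}
\label{trap}
Let $T_{a,b}$ be the trapezoid with vertices $(0,0)$, $(a+b,0)$, $(a,b)$, $(0,b)$, for integers $a,b\ge1$. Its normals do not sum to zero, so it never has strict linear precision. Yet for $b=1$ and $w_m=1/\prod_ih_i(m)!$, the binomial theorem gives
\[
K_w(x,y)-(x,y)=\frac{y^2(1-y)}{a+1-y(1-y)}\Big({-}\frac{x}{a+1-y},\,1\Big).
\]
Thus $\delta(T_{a,1})\le 1/a$. We will see that $\delta(T_{k,k})$ decays exponentially in $k$, while $\delta(T_{1,b})$ stays away from zero. All of these polygons have the same normal fan.
\end{example}

The defect has a meaning in each of the three subjects that meet in \cite{CC}.

\medskip

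\noindent $\bullet$ {\scshape Symplectic Geometry:}
When $X_P$ is smooth, \cite[Prop.\ 4.10]{CC} says that $\mu_{{\rm FS},w}=K_{\mathbf w}\circ\mu_{\rm quot}$, where $\mathbf w_m=2^{\langle m,\sum_i n_i\rangle}w_m$. Since $\mu_{\rm quot}$ has image $P$,
\begin{equation}
\label{momentdefect}
\delta(P)=\inf_w\,\max_{x\in X_P}\,\max_i\,|\langle\mu_{{\rm FS},w}(x)-\mu_{\rm quot}(x),n_i\rangle|.
\end{equation}

\begin{question}
\label{Q1}
How close can a weighted moment map come to $\mu_{\rm quot}$?
\end{question}

Tian \cite{Ti} showed that a fixed polarized K\"ahler metric is a limit of rescaled Fubini-Study metrics of degree $k\to\infty$, and Donaldson \cite{Do} showed that the error can be made smaller than every power of $1/k$. For a fixed real analytic metric, Bergman kernels are known up to exponentially small errors \cite{De,RSV}. In our setting, these results concern the dilates $kP$ of one smooth polytope. We want to know how the error depends on the shape of $P$, and we want lower bounds.

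\medskip

\noindent $\bullet$ {\scshape Geometric Modeling:}
Here $\delta(P,w)$ is the error that the toric blending functions make in reproducing the affine functions $h_i$. The error can be made zero on the \emph{B\'ezier simploids}, the polytopes that are lattice equivalent to a product $k_1\Delta_{d_1}\times\dots\times k_s\Delta_{d_s}$ of dilated standard simplices \cite{GS}. Clarke and Cox conjectured that there are no other examples, and they deduced this for $d=2$ from \cite{GRS}; see \cite[Conj.\ 4.8 and Thm.\ 4.9]{CC}. The weaker property of rational linear precision, which allows the patch to be reparametrized, is studied in higher dimensions in \cite{DDPS,DLL}.

\begin{question}
\label{Q2}
On which polytopes can the toric blending functions themselves have nearly linear precision, and with which weights?
\end{question}

\noindent $\bullet$ {\scshape Algebraic Statistics:}
For the \emph{factorial weights} $w_m=1/\prod_ih_i(m)!$, the blending functions form an $A$-hypergeometric distribution. Its mean is $K_w(p)$, while $p$ is the approximation to the mean given by iterative proportional scaling. Takayama, Kuriki and Takemura \cite{TKT} proved that the two are asymptotically equivalent under dilation. We will need, and will prove, that their difference is bounded.

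\medskip

Both questions are answered by an invariant of the edges. Let $E$ be an oriented edge from the vertex $v$ to the vertex $v+\ell u$, where $u$ is primitive, and set $b_i=\langle u,n_i\rangle$. Define $D_E\in[0,\infty]$ by
\begin{equation}
\label{Ddef}
\frac1{D_E}=\lim_{x\to0^+}\Big(\sum_{b_i\ne0}\frac{b_i^2}{h_i(v+xu)}-\frac1x-\frac1{\ell-x}\Big),
\end{equation}
and put
\[
\Phi_E=\ell\log\Big(1+\frac{D_E}{\ell}\Big),\qquad \Phi(P)=\min_E\Phi_E\in[0,\infty].
\]
Roughly, $D_E$ measures how far the line through $E$ runs from $v$ before it meets a third facet hyperplane. For instance, $\Phi(T_{a,b})=b\log(1+a/b)$. Note also that $\Phi(kP)=k\Phi(P)$.

\medskip

\noindent{\bf Theorem~\ref{main} (Main Theorem).}
{\it There are absolute constants $C,c>0$ such that every full-dimensional lattice polytope $P$, in every dimension, satisfies
\[
\tfrac1{20}\,e^{-C\,\Phi(P)}\ \le\ \delta(P)\ \le\ A\,e^{-c\,\Phi(P)},
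\]
where $A$ depends only on the facet normals of $P$. Furthermore:
\begin{enumerate}
\item $\Phi(P)=0$ if and only if $X_P$ is singular.
\item $\Phi(P)=\infty$ if and only if $P$ is a B\'ezier simploid.
\end{enumerate}}

\medskip

The upper bound comes from explicit weights. In the limiting case $\delta(P)=0$, the theorem proves the conjecture of Clarke and Cox. We also show that the condition $\sum_in_i=0$ can be deleted from their criterion (Theorem~\ref{exact}).

Section~\ref{edgesection} studies $\Phi$ and treats the exact case. The lower bound is proved in Section~\ref{lowersection} by complex analysis on a single edge. Section~\ref{factorialsection} shows that the factorial weights have bounded defect, and Section~\ref{smoothsection} constructs better weights when $\Phi(P)$ is large. Section~\ref{mainsection} assembles the main theorem and shows by example that $A$ cannot be absolute and that $C$ cannot equal $c$.

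\section{Edges and Strict Linear Precision}
\label{edgesection}

We often refer to a facet by its index. We call $P$ \emph{smooth} if $X_P$ is smooth, that is, if the primitive edge vectors at each vertex form a basis of $\Z^d$.

\subsection{The Rational Function of an Edge}
For an oriented edge $E$ as above, set $t(x)=\prod_{b_i\ne0}h_i(v+xu)^{b_i}$. The zeros of $t$ lie in $(-\infty,0]$ and include $0$, and the poles in $\C$ lie in $[\ell,\infty)$ and include $\ell$. So up to a positive constant,
\begin{equation}
\label{tform}
t(x)=\frac{x}{\ell-x}\cdot\frac{\prod_\alpha(x+\alpha)}{\prod_\gamma(\gamma-x)},
\end{equation}
where $\alpha\ge0$ and $\gamma\ge\ell$ run over finite multisets. The sum in \eqref{Ddef} is $t'/t$, so
\begin{equation}
\label{Dsum}
\frac1{D_E}=\sum_\alpha\frac1\alpha+\sum_\gamma\frac1\gamma.
\end{equation}
On $E$ we have $\beta_m=0$ for $m\notin E$, and $\beta_{v+ku}=\beta_v\,t^k$. Writing $w_k=w_{v+ku}$ and $Q(t)=\sum_{k=0}^\ell w_kt^k$, we obtain, for $0<x<\ell$,
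\begin{equation}
\label{onedge}
\begin{gathered}
\beta_w(v+xu)=\beta_v(v+xu)\,Q(t(x)),\\
K_w(v+xu)=v+\kappa(x)u,\qquad \kappa(x)=\frac{t(x)\,Q'(t(x))}{Q(t(x))}.
\end{gathered}
\end{equation}

\begin{lemma}
\label{smoothlemma}
$\Phi(P)>0$ if and only if $P$ is smooth.
\end{lemma}

\begin{proof}
By \eqref{Dsum}, $D_E>0$ if and only if $t$ has a simple zero at $0$. This means that exactly one facet through $v$ has $b_i\neq0$, and that $b_i=1$ for this facet. This is true for smooth $P$. Conversely, suppose it is true for all edges leaving $v$. Then the injective map $y\mapsto(\langle y,n_i\rangle)_{F_i\ni v}$ sends the primitive edge vectors to distinct standard basis vectors. The edge vectors span $\R^d$, so they form a basis whose dual basis is integral. Hence they form a basis of $\Z^d$.
\end{proof}

\subsection{Short and Long Facets}
Let $P$ be smooth and write $\Phi=\Phi(P)$. An oriented edge has a unique \emph{initial facet}, which contains $v$ but not $E$ and has $b_i=1$. It also has a unique \emph{terminal facet}, which contains $v+\ell u$ but not $E$ and has $b_i=-1$. The other facets with $b_i\ne0$ are its \emph{side facets}. Since $D_E\ge\Phi_E\ge\Phi$, we have
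\begin{equation}
\label{side}
\frac1{D_E}=\sum_{i\text{ side}}\frac{b_i^2}{h_i(v)},\qquad\text{and}\qquad h_i(v)\ge\Phi\ \text{ for every side facet }i.
\end{equation}
Call a facet $i$ \emph{short} if $0<h_i(v)<\Phi$ for some vertex $v$, and \emph{long} otherwise.

\begin{lemma}
\label{blocks}
The short facets are partitioned into \emph{blocks} $B$ such that:
\begin{enumerate}
\item $\sum_{i\in B}h_i$ is a constant $\ell_B<\Phi$, and each vertex lies on all but exactly one of the facets in $B$.
\item An edge with initial facet in $B$ has terminal facet in $B$ and length $\ell_B$.
\end{enumerate}
In particular, side facets are long, and an edge with a long initial facet has a long terminal facet.
\end{lemma}

\begin{proof}
Suppose $0<h_i(v)<\Phi$. By \eqref{side}, each edge leaving $v$ either has $b_i=0$ or has $i$ as its terminal facet. Let $B$ consist of $i$ and the initial facets of the edges of the second kind. The edge vectors at $v$ are dual to the normals at $v$, so $\sum_{j\in B}n_j=0$. Thus $\sum_{j\in B}h_j$ is the constant $\ell_B=h_i(v)$, and all facets in $B$ are short.

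Now let $v'$ be any vertex that lies on all facets in $B$ except one, say $i'$. Take an edge leaving $v'$, with initial facet $j$. If $j\notin B$, then every $h_k$ with $k\in B$ is constant on the edge. If $j\in B$, then $b_{i'}=-1$, so by \eqref{side} the edge has terminal facet $i'$ and length $\ell_B$. In both cases, the other endpoint again lies on all but one of the facets in $B$. Since the edge graph is connected, (1) and (2) follow.

Finally, fix a vertex. A block is determined by its member $i$ that misses this vertex, since we can expand $n_i$ in the normals at the vertex. By (2), every other member determines $i$. Hence distinct blocks are disjoint. The last sentence of the lemma follows from (1) and \eqref{side}, and from (2) applied to the reversed edge.
\end{proof}

\begin{corollary}
\label{simploid}
$\Phi(P)=\infty$ if and only if $P$ is a B\'ezier simploid.
\end{corollary}

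\begin{proof}
The edges of a simploid have no side facets. Conversely, if $\Phi=\infty$, then $P$ is smooth and all facets are short. In the lattice coordinates $h_j$ given by the facets through one vertex, Lemma~\ref{blocks} says that $P=\prod_B\ell_B\Delta_{|B|-1}$.
\end{proof}

\subsection{The Exact Case}
For arbitrary $P$, put $S_w=e^{-\sum_ih_i}\beta_w$. Differentiating in the direction $y\in\R^d$ at an interior point $p$ gives
\begin{equation}
\label{gradient}
\partial_y\log S_w(p)=\sum_i\frac{\langle y,n_i\rangle\,\langle K_w(p)-p,n_i\rangle}{h_i(p)}.
\end{equation}
Taking $y=K_w(p)-p$, we see that $K_w$ is the identity if and only if $S_w$ is constant. In the next result, the implication (2) $\Rightarrow$ (3) is the part that goes beyond \cite{CC}.

\begin{theorem}
\label{exact}
For positive weights $w$, the following are equivalent:
\begin{enumerate}
\item $P$ has strict linear precision for $w$.
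\item $\beta_w$ is constant.
\item $P$ is a B\'ezier simploid and $w$ is proportional to the factorial weights.
\end{enumerate}
\end{theorem}

\begin{proof}
(3) $\Rightarrow$ (1): Here $\sum_ih_i$ is constant, and so is $\beta_w$ by the multinomial theorem.

(1) $\Rightarrow$ (2): The polynomial $\beta_w$ is a multiple of $e^{\sum_ih_i}$, so it is constant.

(2) $\Rightarrow$ (3): Fix an oriented edge and a root $t_0\in\C$ of $Q$. Then $t_0\ne0$. Since $\beta_w$ is a nonzero constant, \eqref{onedge} shows that $t:\PP^1\to\PP^1$ takes the value $t_0$ only at $\infty$. There, \eqref{tform} gives
\[
t(x)=t_0\Big(1+\frac{\ell+\sum\alpha+\sum\gamma}{x}+\cdots\Big).
\]
So $t_0$ is taken with multiplicity one, and $t$ has degree one. Hence there are no $\alpha$ or $\gamma$, and $D_E=\infty$. By Corollary~\ref{simploid}, $P$ is a simploid. Its $\beta_m$ are multiples of tensor product Bernstein polynomials and hence are linearly independent. Thus (2) determines $w$ up to scale.
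\end{proof}

\section{The Lower Bound}
\label{lowersection}

Fix positive weights and an oriented edge $E$ with $D=D_E<\infty$. By \eqref{onedge},
\begin{equation}
\label{edgedefect}
\delta(P,w)\ge\max_i|b_i|\cdot\sup_{0<x<\ell}|\kappa(x)-x|.
\end{equation}
The function $\kappa$ factors through $t$, while $x$ does not, because $t$ has a critical point. We will make this obstruction quantitative. Scale the weights so that $w_0=1$. Then
\begin{equation}
\label{odds}
(1-\kappa)\,Q(t)=1-\sum_{k\ge2}(k-1)w_kt^k.
\end{equation}

\begin{lemma}
\label{gap}
If $D\le1/200$, then $|\kappa(x)-x|>1/20$ for some $x\in(0,\ell)$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{odds}, the quotient $\kappa/((1-\kappa)t)$ is nondecreasing as long as $\kappa<1$. Since $\kappa(1/10)\ge1/20$ and $\kappa(1/2)\le11/20$, we get
\[
t(1/2)/t(1/10)\le 19\cdot 11/9<24.
\]
On the other hand, $t'/t\ge1/x+1/(x+D)$ on $(0,\ell)$. This is clear if some $\alpha$ is $0$. Otherwise it follows from \eqref{Dsum}, because $\alpha\ge D$ gives $\frac1{x+\alpha}\ge\frac1\alpha\cdot\frac D{x+D}$. Therefore $t(1/2)/t(1/10)\ge5(1/2+D)/(1/10+D)>24$, a contradiction.
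\end{proof}

\begin{proposition}
\label{lower}
There is an absolute constant $C$ such that $\delta(P,w)\ge\frac1{20}e^{-C\Phi_E}$.
\end{proposition}

\begin{proof}
By \eqref{edgedefect} and Lemma~\ref{gap}, we may assume that $D>1/200$ and that $|\kappa(x)-x|\le\delta$ on $(0,\ell)$ with $0<\delta\le1/20$. We must show $\delta\ge e^{-C\Phi_E}$. Below, $C$ denotes various absolute constants. Put $L=\min(\ell,D)$ and note that
\[
L\log2\le\Phi_E,\qquad 201/200\le1+D\le e^{\Phi_E}.
\]
So absolute constants and fixed powers of $1+D$ can be absorbed into $e^{C\Phi_E}$. Rescaling $t$, and the $w_k$ with it, we may write
\[
t=\frac UV,\qquad U=\frac x\ell\prod_\alpha\Big(1+\frac x\alpha\Big),\qquad V=\Big(1-\frac x\ell\Big)\prod_\gamma\Big(1-\frac x\gamma\Big).
\]
Set $q(x)=Q(t(x))$ and $G(x)=(\kappa(x)-x)q(x)=\sum_k(k-x)w_kt(x)^k$.

\smallskip
\emph{Step 1: $G'$ is not small on the negative axis.} Let $\Lambda(x)=xt'(x)/t(x)$ and $L'=\max(\ell,D)$. Every $\gamma$ is at least $L'$. So if $s\ge0$ is smaller than every $\alpha$, then
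\[
\Lambda(-s)=\frac\ell{\ell+s}-\sum_\alpha\frac s{\alpha-s}-\sum_\gamma\frac s{\gamma+s}\le\frac\ell{\ell+s}-\frac sD\cdot\frac{L'}{L'+s}.
\]
The right-hand side vanishes at $s=\sqrt{LD}$. Also $\Lambda(0)=1$, and $\Lambda(-s)\to-\infty$ as $s$ increases to the least $\alpha$, if there is one. Hence there is $0<y\le\sqrt{LD}\le D$ with $t'(-y)=0$ and $0\le\Lambda(-s)\le\ell/(\ell+s)$ for $0\le s\le y$.

The function $f(x)=\exp\int_0^x\Lambda$ is then at least $e^{-\Phi_E}$ on $[-y,0]$. One computes
\[
(q/f)'=\frac{\Lambda G}{xf},\qquad q(0)=f(0)=1,\qquad G(0)=0,\qquad G'(-y)=-q(-y).
\]
Integrating from $-y$ to $0$ gives $1\le(1+y)e^{\Phi_E}\max_{[-y,0]}|G'|$, so
\begin{equation}
\label{Gbig}
\max_{[-y,0]}|G'|\ge e^{-2\Phi_E}.
\end{equation}

\emph{Step 2: Growth.} By \eqref{odds}, $q(1/4)\le2$. On $[1/4,\ell/2]$ we have $\kappa\le2x$ and $t'/t\le2/x+2/D$. Since $q'/q=\kappa t'/t$, it follows that
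\begin{equation}
\label{growth}
q(x)\le2\exp(4x+2x^2/D)\qquad\text{for }0\le x\le\ell/2.
\end{equation}
Let $N=G$ if $\ell\ge200D$, and $N=V^\ell G$ otherwise. Since $0<V\le1$ on $[0,L/2]$, \eqref{growth} gives $|N|\le\delta e^{C\Phi_E}$ on this segment. We claim that $N$ is holomorphic and $|N|\le e^{C\Phi_E}$ on the disc $|x|\le\rho=100D$.

In the first case, $\rho\le\ell/2$ and $D=L$. The Taylor coefficients of $t$ at $0$ are nonnegative, so $|G|\le(\kappa(\rho)+\rho)q(\rho)$ on the disc, and \eqref{growth} applies. In the second case, $\ell\le200L\le C\Phi_E$ and $t(L/2)\ge1/400$, so $w_k\le400^kq(L/2)\le e^{C\Phi_E}$. On the disc, \eqref{Dsum} gives $|U|,|V|\le e^{100}(1+100D/\ell)$. The claim now follows from $N=\sum_k(k-x)w_kU^kV^{\ell-k}$.

\smallskip
\emph{Step 3: Propagation of smallness.} The Green function of the complement of $[0,L/2]$ is $g=\log|\xi+\sqrt{\xi^2-1}|$, where $\xi=4x/L-1$. It satisfies $|\xi|\le e^g\le2|\xi|+1$. With $g_0=\log(361D/L)$, we thus have $g\ge g_0$ for $|x|=\rho$ and $g\le g_0/2$ for $|x|\le2\sqrt{LD}$. By Step 2, the inequality
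\[
\log|N|\le C\Phi_E+(1-g/g_0)\log\delta
\]
holds on the segment and on the circle $|x|=\rho$. By the maximum principle, it holds on the disc. Hence $|N|\le\delta^{1/2}e^{C\Phi_E}$ for $|x|\le2\sqrt{LD}$, and Cauchy's estimate gives a bound of the same form for $N'$ on $[-y,0]$. In the second case, $V\ge1$ and $\ell|V'/V|\le1+\ell/D\le201$ on $[-y,0]$. So in both cases $|G'|\le\delta^{1/2}e^{C\Phi_E}$ there. Comparing with \eqref{Gbig} completes the proof.
\end{proof}

\section{Factorial Weights}
\label{factorialsection}

From now on, the constants implied by $O(\cdot)$ depend only on $n_1,\dots,n_r$. By continuity, it suffices to estimate $K_w(p)-p$ in the interior of $P$. In this section and the next, we fix an interior point $p$ and write $z_i=h_i(p)$.

\subsection{An Adapted Basis}
The $z_i$ can have very different sizes, so we need coordinates that respect them. Suppose $J$ is a set of $d$ facets with independent normals. For $j\in J$, let $u_j$ be the primitive vector with $\langle u_j,n_j\rangle>0$ and $\langle u_j,n_k\rangle=0$ for $k\in J\setminus\{j\}$. Put $b_{ji}=\langle u_j,n_i\rangle$.

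\begin{lemma}
\label{adapted}
We can choose $J$ so that its facets have a common vertex and
\begin{equation}
\label{adaptedeq}
b_{ji}\ne0\ \Longrightarrow\ z_j=O(z_i).
\end{equation}
\end{lemma}

\begin{proof}
Start with $P_0=P$ and $p_0=p$. For $k=1,\dots,d$, let $p_k$ be a point of the relative boundary of $P_{k-1}$ nearest to $p_{k-1}$, and let $P_k=P_{k-1}\cap F_{j_k}$ be a facet of $P_{k-1}$ containing $p_k$. Put $J=\{j_1,\dots,j_d\}$.

Let $\rho_k$ be the least $z_i$ such that $h_i$ is nonconstant on $P_{k-1}$. Then $\rho_1\le\dots\le\rho_d$. Such an $h_i$ vanishes at a point of the affine span of $P_{k-1}$ within distance $O(h_i(p_{k-1}))$ of $p_{k-1}$, and this point is not in the relative interior. Hence $|p_k-p_{k-1}|=O(\rho_k+|p_{k-1}-p|)$. By induction $|p_k-p|=O(\rho_k)$, so $z_{j_k}=O(\rho_k)$. Since $u_{j_k}$ is parallel to $P_{k-1}$, this proves \eqref{adaptedeq}.
\end{proof}

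We fix such a $J$. The next lemma is a form of the bound on scaled projections of Stewart \cite{St} and Todd \cite{To}.

\begin{lemma}
\label{invert}
Let $\tilde z_1,\dots,\tilde z_r$ be positive numbers that satisfy \eqref{adaptedeq}. If $y\in\R^d$ and $\big|\sum_ib_{ji}\langle y,n_i\rangle/\tilde z_i\big|\le\varepsilon/\tilde z_j$ for all $j\in J$, then $y=O(\varepsilon)$.
\end{lemma}

\begin{proof}
The symmetric matrix $H_{jk}=\sum_ib_{ji}b_{ki}/\tilde z_i$ dominates $\operatorname{diag}(1/\tilde z_j)$, as one sees from the terms with $i\in J$. So $(\tilde z_jH_{jk})$ has determinant at least $1$. Its entries are $O(1)$ by \eqref{adaptedeq}. Now write $y$ in the basis $(u_k)$ and apply Cramer's rule.
\end{proof}

\subsection{Bounded Defect}

\begin{theorem}
\label{bounded}
For any $P$, smooth or not, the factorial weights have $\delta(P,w)=O(1)$.
\end{theorem}

\begin{proof}
Let $\varphi(z;k)=e^{-z}z^k/k!$ be the Poisson probability, with $\varphi(z;k)=0$ for $k<0$, and put $\tilde z=\max(1,z)$. By Stirling's formula, $\varphi(z;k)=O(\tilde z^{-1/2})$. The reverse bound $1/\varphi(z;k)=O(\tilde z^{1/2})$ holds if $z\ge1/(d+1)$ and $0\le k=z+O(\tilde z^{1/2})$, and also if $z\le1$ and $k=0$. We have
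\[
S_w(p)=\sum_{m\in\Z^d}\prod_i\varphi(z_i;h_i(m)).
\]

We first bound this sum from below, using the rounding argument of \cite{CGST}. By Carath\'eodory's theorem, there is a vertex $v$ with $h_i(v)\le(d+1)z_i$ for all $i$. The hyperplanes $n_i^\perp$ cut $\R^d$ into pointed rational cones. Write $p-v=\sum_kc_kg_k$, where $c_k\ge0$ and the $g_k$ are the primitive generators of one of these cones. Set $m_0=v+\sum_k\lfloor c_k\rfloor g_k$. Then $h_i(m_0)$ lies between $h_i(v)$ and $z_i$ and equals $z_i+O(1)$. In particular, $m_0\in\A$, and $h_i(m_0)=0$ whenever $z_i<1/(d+1)$.

For a small constant $\varepsilon>0$, consider the lattice points $m=m_0+\sum_{j\in J}k_ju_j$ with $k_j\in\Z$ and $|k_j|\le\varepsilon z_j^{1/2}$. If $h_i(m)\ne h_i(m_0)$, then \eqref{adaptedeq} gives $\varepsilon^{-2}=O(z_i)$ and $h_i(m)=z_i+O(z_i^{1/2})$. So once $\varepsilon$ is small in terms of the normals, the reverse bound applies to every factor. There are at least $\prod_{j\in J}\varepsilon\tilde z_j^{1/2}$ such points, and therefore $1/S_w(p)=O\big(\prod_{i\notin J}\tilde z_i^{1/2}\big)$.

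Now let $m$ be random, with probabilities
\[
\frac{w_m\beta_m(p)}{\beta_w(p)}=\frac1{S_w(p)}\prod_i\varphi(z_i;h_i(m))=O\Big(\prod_{j\in J}\varphi(z_j;h_j(m))\Big).
\]
Set $\xi_i=h_i(m)-z_i$, so that $\EE\xi_i=\langle K_w(p)-p,n_i\rangle$. The $h_j(m)$ with $j\in J$ determine $m$. Hence the usual bounds for Poisson moments give, for each fixed $a$,
\begin{equation}
\label{moments}
\EE|\xi_i|^a=O(\tilde z_i^{a/2})
\end{equation}
for $i\in J$. This extends to all $i$ by \eqref{adaptedeq}, since $\xi_i=\sum_{j\in J}b_{ji}\xi_j/b_{jj}$.

By Lemma~\ref{invert}, it remains to show that $\sum_ib_{ji}\EE\xi_i/\tilde z_i=O(1/\tilde z_j)$ for $j\in J$. If $z_i<1$ for some $i$ with $b_{ji}\neq0$, then $\tilde z_j=O(1)$, and \eqref{moments} suffices. Otherwise, we use the identity
\[
\EE\prod_{b_{ji}>0}\ \prod_{k=0}^{b_{ji}-1}\Big(1+\frac{\xi_i-k}{z_i}\Big)=\EE\prod_{b_{ji}<0}\ \prod_{k=0}^{|b_{ji}|-1}\Big(1+\frac{\xi_i-k}{z_i}\Big).
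\]
To verify it, let $b^\pm=\max(\pm b,0)$. The two sides are $S_w(p)^{-1}\sum_m\prod_i\varphi(z_i;h_i(m)-b_{ji}^\pm)$, and these sums differ by the substitution $m\mapsto m+u_j$. Now expand the products. By \eqref{adaptedeq}, \eqref{moments} and H\"older's inequality, each term with at least two factors $(\xi_i-k)/z_i$ has expectation $O(1/z_j)$. The linear terms then give $\sum_ib_{ji}\EE\xi_i/z_i=O(1/z_j)$, as required.
\end{proof}

\section{Weights from the Quotient Construction}
\label{smoothsection}

In this section $P$ is smooth. Let $R=\{\lambda\in\R^r\mid\sum_i\lambda_in_i=0\}$. This is the Lie algebra of the compact torus in the quotient construction of $X_P$. Choose a basis of $R\cap\Z^r$. We use it to normalize Lebesgue measure on $R$ and to write each linear form $\lambda_i$ as a column vector $g_i\in\Z^{r-d}$.

\begin{definition}
\label{wstar}
Put $s_i=1+\lambda_i$. For $m\in\A$, define
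\[
w^*_m=\frac1{\prod_ih_i(m)!}\int_{\{\lambda\in R\,\mid\,s_1,\dots,s_r>0\}}\prod_i\big(s_ie^{-\lambda_i}\big)^{h_i(m)}\det\Big(\sum_i\frac{h_i(m)}{s_i}\,g_ig_i^T\Big)\,d\lambda.
\]
\end{definition}

For $\lambda\in R$, the function $\sum_i\lambda_ih_i$ is constant on $\C^d$. So the integrand is a polynomial times $e^{-\sum_iz_i\lambda_i}$, and the integral converges. The normals of the facets through $m$ are independent, so the $g_i$ with $h_i(m)>0$ span $\R^{r-d}$. Thus $w^*_m>0$.

\begin{theorem}
\label{upper}
There are an absolute constant $c>0$ and a constant $\Phi_0$ depending only on the normals such that $\delta(P,w^*)=O(e^{-c\Phi})$ whenever $\Phi_0\le\Phi=\Phi(P)<\infty$.
\end{theorem}

For the rest of the section, $\Phi$ is finite and large in terms of the normals, and $c$ denotes various positive absolute constants. Fix $j\in J$, and for $\zeta\in\C$ put
\[
S(\zeta)=S_{w^*}(p+\zeta z_ju_j),\qquad \hat z_i=h_i(p+\zeta z_ju_j)=z_i(1+O(|\zeta|)).
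\]
The last estimate is \eqref{adaptedeq}. By \eqref{gradient} and Lemma~\ref{invert}, the theorem follows once we prove
\begin{equation}
\label{goal}
S(0)=1+O(e^{-c\Phi}),\qquad S'(0)=O(e^{-c\Phi}).
\end{equation}
The plan is to write $S$ as an integral whose main part is exactly Gaussian.

\subsection{A Norm on the Relations}
For each block $B$ of Lemma~\ref{blocks}, the indicator vector $\mathbf 1_B$ lies in $R$. Pick one facet in each block, and let $R'\subseteq R$ be the subspace where the corresponding coordinates vanish. Then $R\cap\Z^r=(R'\cap\Z^r)\oplus\bigoplus_B\Z\mathbf 1_B$. Put $n=\dim R'$ and define
\[
\|\lambda\|^2=\sum_{i\text{ long}}z_i|\lambda_i|^2,\qquad W(\theta)=\sum_{i\text{ long}}z_i(1-\cos\theta_i)
\]
for $\lambda\in R'\otimes\C$ and $\theta\in R'$. Both expressions are affine in $p$. A subscript $v$ will mean that $p$ is replaced by the vertex $v$.

\begin{lemma}
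\label{normlemma}
We have $|\lambda_i|\le2\Phi^{-1/2}\|\lambda\|$ for all $i$, and $|\lambda_i|\le2\Phi^{-1/2}e^{-\Phi/4\ell_B}\|\lambda\|$ for $i\in B$. The same holds for each $\|\cdot\|_v$.
\end{lemma}

\begin{proof}
Since $\|\lambda\|^2$ is affine in $p$, it suffices to treat a vertex $v$. Let $E$ leave $v$ with initial facet $k$ and terminal facet $k'$. We have $\sum_ib_i\lambda_i=0$, and side facets are long. So \eqref{side} and the Cauchy-Schwarz inequality give
\[
|\lambda_k-\lambda_{k'}|\le D_E^{-1/2}\|\lambda\|_v\le\Phi^{-1/2}\|\lambda\|_v.
\]
A long facet $i$ that misses $v$ has $h_i(v)\ge\Phi$, hence $|\lambda_i|\le\Phi^{-1/2}\|\lambda\|_v$. A long facet through $v$ is the initial facet $k$ of an edge whose terminal facet is long. This proves the bound for long facets.

If $k\in B$, then $k'$ is the member of $B$ that misses $v$, and
\[
D_E\ge\ell_B(e^{\Phi/\ell_B}-1)\ge\Phi e^{\Phi/2\ell_B}.
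\]
So all $\lambda_i$ with $i\in B$ lie within $\Phi^{-1/2}e^{-\Phi/4\ell_B}\|\lambda\|_v$ of $\lambda_{k'}$, and one of them is zero.
\end{proof}

In particular, $\|\cdot\|$ is a norm. Let $\Theta\subseteq R'$ be the Voronoi cell of the lattice $2\pi(R'\cap\Z^r)$ for this norm.

\begin{lemma}
\label{voronoi}
For $\theta\in\Theta$, we have $\|\theta\|^2=O(W(\theta))$ and $W(\theta)\ge\frac15\min(\|\theta\|^2,\Phi)$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex. By smoothness, the $\lambda_i$ with $v\notin F_i$ are lattice coordinates on $R$, and in these coordinates each $\mathbf 1_B$ is a standard basis vector. So the $\lambda_i$ with $i$ long and $v\notin F_i$ are lattice coordinates on $R'$. Hence $\theta$ has a translate $\theta^v$ under $2\pi(R'\cap\Z^r)$ with $|\theta^v_i|\le\pi$ for these $i$. We have $\|\theta\|\le\|\theta^v\|$ and $W(\theta)=W(\theta^v)$. Recall that $x^2\le\frac{\pi^2}2(1-\cos x)$ for $|x|\le\pi$.

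For the first bound, take $v$ from Lemma~\ref{adapted}. If $k\in J$ is long, then $\theta^v_k=-\sum_{i\notin J}b_{ki}\theta^v_i$, and only long facets occur in this sum by Lemma~\ref{blocks}. Now \eqref{adaptedeq} gives $\|\theta^v\|^2=O(W(\theta))$.

For the second, we may assume $W(\theta)\le\Phi/2$. Choose $v$ with $W_v(\theta)\le W(\theta)$. Then $\|\theta^v\|_v^2\le\pi^2\Phi/4$, so Lemma~\ref{normlemma} gives $|\theta^v_i|\le\pi$ for every $i$. Hence $\|\theta^v\|^2\le\frac{\pi^2}2W(\theta)\le5W(\theta)$.
\end{proof}

\subsection{An Integral Formula}
We now reserve $\lambda$ for points of $R'$ and write the variable of integration in Definition~\ref{wstar} as $\lambda+\sum_B(\sigma_B-1)\mathbf 1_B$. Thus
\[
s_i=1+\lambda_i\ \ (i\text{ long}),\qquad s_i=\sigma_B+\lambda_i\ \ (i\in B),
\]
and $\sigma_B$ runs from $\sigma_B^0=-\min_{i\in B}\lambda_i$ to $\infty$. Let $\mathcal D$ be the set of $(\lambda,\theta)\in R'\times\Theta$ with $\lambda_i>-1$ for all long $i$. On $\mathcal D$, set
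\[
\rho^2=\|\lambda\|^2+\|\theta\|^2,\qquad M=\max(1,2\Phi^{-1/2}\|\lambda\|),\qquad\nu=\lambda/M,\qquad\eta=-\nu+\sqrt{-1}\,\theta.
\]
By Lemma~\ref{normlemma}, $|\nu_i|\le1$ for all $i$.

We handle the determinant with the usual device of anticommuting variables. Choose linear coordinates $\lambda^1,\dots,\lambda^n$ on $R'$, and let $\eta^1,\dots,\eta^n$ be the same coordinates of $\eta$. We work in the even part of the complex exterior algebra on independent symbols $d\lambda^k,d\eta^k,d\sigma_B,d\tau_B$. This algebra is commutative, and the sum of the absolute values of the coefficients is a submultiplicative norm $|\cdot|$. Let $[\,\cdot\,]$ denote the coefficient of $\prod_k(d\lambda^k\wedge d\eta^k)$. Put
\[
\omega_i=d\lambda_i\wedge d\eta_i\ \ (i\text{ long}),\qquad\omega_i=(d\sigma_B+d\lambda_i)\wedge(d\tau_B+d\eta_i)\ \ (i\in B).
\]
For a long facet, let
\[
I_i=\exp\big(\hat z_i(e^{\eta_i}(s_i+\omega_i)-s_i-\eta_i)\big).
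\]
For a block, let $I_B$ be the coefficient of $d\sigma_B\wedge d\tau_B$ in
\begin{equation}
\label{IB}
\frac1{\ell_B!}\int_{\sigma_B^0}^\infty\Big(\sum_{i\in B}\hat z_ie^{\eta_i}(s_i+\omega_i)\Big)^{\ell_B}e^{-\sum_{i\in B}\hat z_i(s_i+\eta_i)}\,d\sigma_B.
\end{equation}
(The last $d\sigma_B$ is Lebesgue measure, not a symbol of the algebra.) Since $\sum_{i\in B}\hat z_i=\ell_B$, the integral converges and is entire in $\zeta$. Let $I=\prod_{i\text{ long}}I_i\prod_BI_B$.

\begin{lemma}
\label{formula}
$S(\zeta)=(2\pi)^{-n}\int_{\mathcal D}[I]\,d\theta\,d\lambda$, where we integrate first in $\theta$. This formula may be differentiated in $\zeta$ under the integral sign.
\end{lemma}

\begin{proof}
The expression $[I]\,d\theta\,d\lambda$ does not depend on the choice of coordinates, so we may use lattice coordinates. Since $\omega_i^2=0$, for $x\in\N^r$ we have
\[
\prod_i(s_i+\omega_i)^{x_i}=\prod_is_i^{x_i}\cdot\exp\Big(\sum_i\frac{x_i}{s_i}\omega_i\Big).
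\]
The coefficient of $\prod_k(d\lambda^k\wedge d\eta^k)\prod_B(d\sigma_B\wedge d\tau_B)$ in the exponential is $\det(\sum_i\frac{x_i}{s_i}g_ig_i^T)$. Hence $S(\zeta)$ is the integral, over $\lambda$ and the $\sigma_B$, of the same coefficient of
\[
\sum_x\prod_i\frac{(\hat z_i(s_i+\omega_i))^{x_i}}{x_i!}\,e^{-\hat z_is_i},
\]
where $x$ runs over the vectors $(h_i(m))_i$ with $m\in\A$. By smoothness, these are exactly the $x\in\N^r$ with $x-\hat z\perp R$. This condition says that $\sum_{i\in B}x_i=\ell_B$ for all $B$ and that $x-\hat z\perp R'$. The pairing of $x-\hat z$ with $R'\cap\Z^r$ is integral, so the indicator of $x-\hat z\perp R'$ is
\[
(2\pi)^{-n}\int_\Theta e^{\sum_i(x_i-\hat z_i)\eta_i}\,d\theta.
\]
Insert this, and sum over $x$ by the exponential series and the multinomial theorem. Integrating over the $\sigma_B$ gives the formula.

For fixed $\lambda$, the integral over the compact set $\Theta$ may be differentiated in $\zeta$. By the above, it is a finite sum of integrable functions of $\lambda$ times entire functions of $\zeta$. This proves the last assertion.
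\end{proof}

\subsection{The Size of the Integrand}
From here on, the coordinates on $R'$ are orthonormal for $\|\cdot\|$. Then $|\omega_i|=O(1/z_i)$ for long $i$, and $|\omega_i|=O(1)$ for short $i$.

\begin{lemma}
\label{size}
Let $X=(\|\lambda\|^2+W(\theta))/M$. If $(\lambda,\theta)\in\mathcal D$ and $|\zeta|\le1/(\Phi+\rho^2)$, then $|I|\le\Phi^{O(1)}e^{-X/54}$.
\end{lemma}

\begin{proof}
Let $i$ be long and put $\psi_i=e^{\eta_i}s_i-s_i-\eta_i$, so that $|I_i|=O(|e^{\hat z_i\psi_i}|)$. We have
\[
\operatorname{Re}\psi_i=\big((1+\nu_i)e^{-\nu_i}-1\big)+(M-1)\nu_i(e^{-\nu_i}-1)-s_ie^{-\nu_i}(1-\cos\theta_i).
\]
The first term equals $-\int_0^{\nu_i}xe^{-x}dx$. Since $|\nu_i|\le1$, the first two terms sum to at most $-M\nu_i^2/6=-\lambda_i^2/6M$. If $s_i\ge1/2$, the third term is at most $-(1-\cos\theta_i)/6$. If $0<s_i<1/2$, it is nonpositive and $1-\cos\theta_i\le8\lambda_i^2$. Summing over the long facets gives $\operatorname{Re}\sum_iz_i\psi_i\le-X/54$. Also $\psi_i=O(|\eta_i|^2+|\lambda_i||\eta_i|)$, so replacing $z_i$ by $\hat z_i$ changes this sum by $O(|\zeta|\rho^2)=O(1)$.

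It remains to show $|I_B|\le\Phi^{O(1)}$. Write $\ell=\ell_B<\Phi$, and let a bar denote the average over $B$ with weights $z_i/\ell$. If $a\in\C$ and $\omega$ has no constant term and $|\omega|=O(1)$, then $\omega$ is nilpotent of bounded order, so the binomial theorem gives
\[
|(a+\omega)^\ell|\le\Phi^{O(1)}(|a|+1/\ell)^\ell.
\]
We apply this in \eqref{IB} with $a=\sum_{i\in B}\hat z_ie^{\eta_i}s_i/\ell$, for which $|a|\le(1+O(1/\Phi))\,\overline{se^{-\nu}}$. The exponential in \eqref{IB} is $O(e^{-\ell(\bar s-\bar\nu)})$, because $\sum_{i\in B}\hat z_i=\ell$ and
\[
\sum_{i\in B}(\hat z_i-z_i)(\lambda_i+\eta_i)=O(|\zeta|\,\ell\,\Phi^{-1/2}\rho)=O(1).
\]
Using $\ell^\ell/\ell!\le e^\ell$ and $\nu_i-\bar\nu=(s_i-\bar s)/M$, we obtain
\[
|I_B|\le\Phi^{O(1)}\int_{\sigma_B^0}^\infty\big(\chi(1/M)+e^{2-\bar s}/\ell\big)^\ell\,d\sigma_B,\qquad\chi(x)=e^{1-\bar s}\,\overline{s\,e^{-x(s-\bar s)}}.
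\]
The function $\chi$ is convex, and $\chi(0),\chi(1)\le1$ because $se^{1-s}\le1$. Hence $\chi(1/M)\le1$. Also $\chi(1/M)\le\bar se^{3-\bar s}$, since $|\nu_i-\bar\nu|\le2$. Use the first bound in $\ell-1$ factors and the second in the remaining one. The integrand is then $O((1+\bar s)e^{-\bar s})$, where $\bar s=\sigma_B+\bar\lambda\ge0$. So the integral is $O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{upper}}
Let $\mathcal B\subseteq R'\times R'$ be the ball $\rho\le\Phi^{1/2}/100$. On $\mathcal B$ we have $M=1$ and $|\eta_i|\le1/50$ by Lemma~\ref{normlemma}. The same lemma shows that nonzero vectors of $2\pi(R'\cap\Z^r)$ have norm at least $\pi\Phi^{1/2}$. Hence $\mathcal B\subseteq\mathcal D$. We split the integral of Lemma~\ref{formula} into two parts.

\smallskip
\emph{Outside the ball.} If $M>1$, then $X\ge\Phi/4$. If $M=1$, then $X\ge\frac15\min(\rho^2,\Phi)$ by Lemma~\ref{voronoi}. So $X\ge c\Phi$. Moreover $M\le\rho$, so the first bound of Lemma~\ref{voronoi} gives $\rho=O(X)$. By Lemma~\ref{size} and Cauchy's estimate, at $\zeta=0$ we have
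\[
|I|+|\partial_\zeta I|\le\Phi^{O(1)}e^{-c\Phi}\cdot(1+\rho^2)e^{-X/108}.
\]
The last factor has integral $O(1)$. Thus $\mathcal D\setminus\mathcal B$ contributes $O(e^{-c\Phi})$ to both $S(0)$ and $S'(0)$.

\smallskip
\emph{Inside the ball.} Let $|\zeta|\le1/2\Phi$, so that Lemma~\ref{size} applies on $\mathcal B$. We first evaluate $I_B$. Put $\ell=\ell_B$ and
\[
Z_B=\frac1\ell\sum_{i\in B}\hat z_ie^{\eta_i},\qquad q_i=\frac{\hat z_ie^{\eta_i}}{\ell Z_B},\qquad Y_B=\sum_{i\in B}(q_i\lambda_i+d\lambda_i\wedge dq_i),
\]
where $dq_i=q_i(d\eta_i-\sum_{k\in B}q_kd\eta_k)$. For large $\Phi$ we have $|Z_B-1|\le1/10$ and $\sum_i|q_i|\le2$. Since $\sum_iq_i=1$,
\[
\sum_{i\in B}q_i(s_i+\omega_i)=\sigma_B+Y_B+\Big(d\sigma_B+\sum_{i\in B}q_id\lambda_i\Big)\wedge\Big(d\tau_B+\sum_{i\in B}q_id\eta_i\Big).
\]
The last term has square zero. So the coefficient of $d\sigma_B\wedge d\tau_B$ in the $\ell$th power is $\ell(\sigma_B+Y_B)^{\ell-1}$, and integration gives
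\[
I_B=Z_B^\ell\exp\Big(\ell Y_B-\sum_{i\in B}\hat z_i(\lambda_i+\eta_i)\Big)\,\Gamma_\ell(\sigma_B^0+Y_B).
\]
Here $\Gamma_\ell$ is the entire function
\[
\Gamma_\ell(y)=1-\frac{\ell^\ell}{(\ell-1)!}\int_0^yx^{\ell-1}e^{-\ell x}\,dx.
\]
Its power series shows that $|\Gamma_\ell(y)-1|\le(e^2|y|)^\ell$ for every element $y$ of our algebra with $|y|\le1$. By the second bound of Lemma~\ref{normlemma},
\[
|\sigma^0_B+Y_B|\le\big(\tfrac3{50}+O(1/\Phi)\big)e^{-\Phi/4\ell}\le e^{-2}e^{-\Phi/4\ell}.
\]
Hence $|\Gamma_\ell(\sigma_B^0+Y_B)-1|\le e^{-\Phi/4}$. Let $I_0$ be $I$ with the factors $\Gamma_\ell$ removed. By Lemma~\ref{size}, $|I-I_0|\le\Phi^{O(1)}e^{-\Phi/4}$. Since $\mathcal B$ has volume at most $\Phi^{O(1)}$, replacing $I$ by $I_0$ changes the integral over $\mathcal B$ by $O(e^{-c\Phi})$.

Regard $\mathcal B$ as a ball in $\C^n$ via $\eta=-\lambda+\sqrt{-1}\,\theta$. The function
\[
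\Psi(\eta)=\sum_{i\text{ long}}\hat z_i(e^{\eta_i}-1-\eta_i)+\sum_B\Big(\ell_B\log Z_B-\sum_{i\in B}\hat z_i\eta_i\Big)
\]
is holomorphic there, with $\Psi(0)=0$ and $\nabla\Psi(0)=0$. The formulas for $I_i$ and $I_B$ say that
\[
I_0=\exp\Big(\Psi+\lambda\cdot\nabla\Psi+\sum_{k,l}\frac{\partial^2\Psi}{\partial\eta^k\partial\eta^l}\,d\lambda^k\wedge d\eta^l\Big),
\]
where the dot product is bilinear. Since $\lambda=-(\eta+\bar\eta)/2$, with the bar now denoting complex conjugation, we get
\[
[I_0]=f(\eta)\,e^{-\bar\eta\cdot\nabla\Psi(\eta)/2},\qquad f=e^{\Psi-\eta\cdot\nabla\Psi/2}\det\nabla^2\Psi,
\]
and $f$ is holomorphic. This has the shape of the local reproducing formulas of Berman, Berndtsson and Sj\"ostrand \cite{BBS}, and it can be integrated by the mean value property. For $|\tau|=1$, the value of $[I_0]$ at $\tau\eta$ is
\[
f(\tau\eta)\exp\big({-}\bar\eta\cdot\nabla\Psi(\tau\eta)/2\tau\big).
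\]
This expression is holomorphic for $|\tau|\le1$, so its average over the unit circle is its value at $\tau=0$. As $\mathcal B$ is rotation invariant,
\[
(2\pi)^{-n}\int_{\mathcal B}[I_0]=(2\pi)^{-n}\det H\int_{\mathcal B}e^{-\bar\eta\cdot H\eta/2},\qquad H=\nabla^2\Psi(0).
\]

When $\zeta=0$, the long facets contribute the identity matrix to $H$. Each block contributes $\ell_B$ times a covariance matrix, and this is positive semidefinite and $O(1)$ by Lemma~\ref{normlemma}. Varying $\zeta$ changes $H$ by $O(1/\Phi)$. Hence $H=O(1)$ and $\operatorname{Re}(\bar\eta\cdot H\eta)\ge\rho^2/2$. The Gaussian integral over all of $\C^n$ is therefore $(2\pi)^n/\det H$, and the part outside $\mathcal B$ is $O(e^{-c\Phi})$.

So $\mathcal B$ contributes a holomorphic function of $\zeta$ that is $1+O(e^{-c\Phi})$ for $|\zeta|\le1/2\Phi$. Its derivative at $0$ is $O(\Phi e^{-c\Phi})$. This proves \eqref{goal} and the theorem. \qed

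\section{The Main Theorem and Two Examples}
\label{mainsection}

\begin{theorem}[Main Theorem]
\label{main}
There are absolute constants $C,c>0$ such that every full-dimensional lattice polytope $P$ satisfies
\[
\tfrac1{20}\,e^{-C\,\Phi(P)}\le\delta(P)\le A\,e^{-c\,\Phi(P)},
\]
where $A$ depends only on the facet normals. Furthermore, $\Phi(P)=0$ if and only if $X_P$ is singular, and $\Phi(P)=\infty$ if and only if $P$ is a B\'ezier simploid.
\end{theorem}

\begin{proof}
The last sentence is Lemma~\ref{smoothlemma} and Corollary~\ref{simploid}. If $\Phi(P)=\infty$, then $\delta(P)=0$ by Theorem~\ref{exact}. Otherwise, the lower bound is Proposition~\ref{lower} for an edge with $\Phi_E=\Phi(P)$. For the upper bound, use the factorial weights and Theorem~\ref{bounded} if $\Phi(P)<\Phi_0$. If $\Phi(P)\ge\Phi_0>0$, then $P$ is smooth, and we use $w^*$ and Theorem~\ref{upper}.
\end{proof}

This answers Question~\ref{Q2}, and by \eqref{momentdefect} it also answers Question~\ref{Q1}. Since dilation keeps the normals and scales $\Phi$, we get the following trichotomy.

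\begin{corollary}
Exactly one of the following holds:
\begin{enumerate}
\item $P$ is a B\'ezier simploid, and $\delta(kP)=0$ for all $k\ge1$.
\item $P$ is smooth but not a simploid, and every limit point of $-\frac1k\log\delta(kP)$ lies in $[c\,\Phi(P),C\,\Phi(P)]\subseteq(0,\infty)$.
\item $P$ is singular, and $1/20\le\delta(kP)\le A$ for all $k\ge1$.
\end{enumerate}
\end{corollary}

The next two examples show that the form of the theorem cannot be simplified.

\subsection{A Thin Triangle}
Let $P$ have vertices $(0,0)$, $(1,0)$, $(0,k)$ with $k\ge2$. On the edge from $(1,0)$ to $(0,0)$, the normal $(-k,-1)$ has $b_i=k$, and $D_E=0$. By \eqref{edgedefect} and Lemma~\ref{gap}, $\delta(P)\ge k/20$. Thus $A$ must depend on the normals, even in the plane.

\subsection{The Trapezoid}
One might hope that $\delta(P)$ is comparable to a single power of $e^{-\Phi(P)}$, at least when the normal fan is fixed. This is false. Example~\ref{trap} gives $\delta(T_{a,1})\le1/a$, while $e^{-\Phi(T_{a,1})}=1/(1+a)$. So we must have $C\ge1$.

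Now consider $T_{a,3}$, with any weights whose defect $\delta$ is at most $1$. Put $\varepsilon=1/a$. On the edge from $(0,3)$ to $(0,0)$, we may take $t=x(1+\varepsilon x)/(3-x)$. In the variable $y=3t/(1+t)$, the function $q(y)=Q(t)/(1+t)^3$ is a polynomial of degree at most $3$, and $\kappa=y+y(1-y/3)q'/q$. For $1\le y\le2$, one computes that $x=y-\varepsilon y^2(1-y/3)+O(\varepsilon^2)$ and
\[
\frac{x-y}{y(1-y/3)}=-\frac{\varepsilon x^2}{y}=-\varepsilon y+2\varepsilon^2y^2(1-y/3)+O(\varepsilon^3).
\]
The left-hand side is $q'/q+O(\delta)$. Integrating and exponentiating, we find that a constant multiple of $q$ equals
\[
1-\tfrac12\varepsilon y^2+\varepsilon^2\big(\tfrac23y^3-\tfrac1{24}y^4\big)+O(\varepsilon^3+\delta)
\]
on $[1,2]$. Since $y^4$ has positive distance from the cubics, $\varepsilon^2=O(\varepsilon^3+\delta)$. Hence $a^{-2}=O(\delta(T_{a,3}))$ for large $a$, while $e^{-\Phi(T_{a,3})}=(1+a/3)^{-3}$. So we must have $c\le2/3$.

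\subsection{Final Thoughts}
For a smooth polytope that is not a simploid, we have found the exponential rate of $\delta(kP)$ up to a factor that depends neither on $P$ nor on its dimension. We have made no attempt to optimize $c$ and $C$. We have not proved that $\frac1k\log\delta(kP)$ converges, and we have no formula for its limit. Lower bounds on single edges are enough for Theorem~\ref{main}, and it would be interesting to know whether the edges also determine the exact rate.

\end{document}
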